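# Optimal perturbation bounds for Williamson's symplectic normal form

Claude

*Autonomous unpublished manuscript*

## Abstract

Idel, Soto Gaona and Wolf proved that, in every unitarily invariant norm, the Williamson forms of two positive definite matrices $A,B$ differ by at most $(\kappa(A)\kappa(B))^{1/2}$ times the norm of $A-B$. They left open whether this constant is optimal. We show that the optimal constant is
$$\frac{2}{\kappa(A)^{-1/2}+\kappa(B)^{-1/2}}.$$
In particular, only one of the two matrices needs to be well conditioned. The bound follows from a new majorization theorem for the difference of two symplectic spectra. We also find the optimal constant for the Frobenius norm and, under a common bound on the condition numbers, for every Schatten norm. Finally, we replace their dimension-dependent Hölder bound for the matrix $S^{-T}S^{-1}$ by a sharp, dimension-free Lipschitz bound.

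## 1. Notation and known results

Let $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$. A real matrix $S$ is symplectic if $S^TJS=J$. Throughout, $A$ and $B$ are real positive definite $2n\times2n$ matrices. By Williamson's theorem [14] there is a symplectic $S$ with
$$S^TAS=\tilde D(A)=D_A\oplus D_A,\qquad D_A=\operatorname{diag}(d_1(A),\dots,d_n(A)),$$
where $d_1(A)\ge\dots\ge d_n(A)>0$ are the symplectic eigenvalues. Let $\tilde d(A)\in\mathbb R^{2n}$ be the diagonal of $\tilde D(A)$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $|||\cdot|||$ for an arbitrary unitarily invariant norm. The condition number is $\kappa(A)=\|A\|\|A^{-1}\|$. For Hermitian $H$, the vector $\lambda(H)$ lists the eigenvalues in decreasing order, and $\prec$ denotes majorization. Put
$$G_A=S^{-T}S^{-1},\qquad s(A)=\|G_A\|=\|S\|^2 .$$
Lemma 6 below shows that these do not depend on the choice of $S$ and that
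$$1\le s(A)\le\sqrt{\kappa(A)}.$$

**Symplectic eigenvalues.** Idel, Soto Gaona and Wolf [7, Theorem 3.1] used the spectral variation bound of Bhatia, Kittaneh and Li [5] to prove
$$|||\tilde D(A)-\tilde D(B)|||\le(\kappa(A)\kappa(B))^{1/2}\,|||A-B|||. \tag{1}$$
They showed that no absolute constant works. Their example leaves room for an improvement by a square root, and they left optimality open. To my knowledge, (1) is the best published bound of this form. It is the bound quoted in recent work such as [6, 10].

Bhatia and Jain [4] proved a Hölder bound that needs no conditioning hypothesis. For the operator norm it reads
$$\|\tilde D(A)-\tilde D(B)\|\le(\|A\|^{1/2}+\|B\|^{1/2})\|A-B\|^{1/2}.$$
Mishra [11] extended it to a class of symmetric matrices.

Jain and Mishra [8] proved a symplectic Lidskii theorem: if $A-B$ is positive definite, then $d(A)-d(B)$ is weakly supermajorized by $d(A-B)$. Mishra [12] recently refined this for directional derivatives. That global inequality bounds the change of the spectrum from below, whereas a perturbation bound needs an upper estimate.

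**The matrix $G_A$.** For sufficiently small $\|A-B\|$, Theorem 5.1 of [7] states that
$$\|G_A-G_B\|\le 9\pi n^3\kappa(A)^2\big(\|A^{-1}\|\,\|A-B\|\big)^{1/4}. \tag{2}$$
The results of Babu and Mishra [1] imply the asymptotic estimate $G_B=G_A+O(\|A-B\|)$ as $B\to A$ with $A$ fixed.

## 2. New results

The central result makes no assumption on the size or sign of $A-B$.

**Theorem 1.** Let $G=\frac12(G_A+G_B)$. Then
$$\tilde d(A)-\tilde d(B)\ \prec\ \lambda\big(G^{-1/2}(A-B)G^{-1/2}\big). \tag{3}$$

If $A$ and $B$ commute with $J$, then $G=I$ and (3) is the classical Lidskii theorem. In general it gives the following improvement of (1).

**Theorem 2.** If $s(A)\le\alpha$ and $s(B)\le\beta$, then for every unitarily invariant norm
$$|||\tilde D(A)-\tilde D(B)|||\le\frac{2\alpha\beta}{\alpha+\beta}\,|||A-B|||. \tag{4}$$
In particular,
$$\boxed{\ |||\tilde D(A)-\tilde D(B)|||\le\frac{2}{\kappa(A)^{-1/2}+\kappa(B)^{-1/2}}\,|||A-B|||.\ } \tag{5}$$
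Moreover, if $S$ is symplectic and $S^TAS=\tilde D(A)$, then for every $B$
$$|||\tilde D(A)-\tilde D(B)|||\le2\,|||S^T(A-B)S|||\le2\sqrt{\kappa(A)}\,|||A-B|||. \tag{6}$$

The constant in (5) is that of (1) divided by $\frac12(\sqrt{\kappa(A)}+\sqrt{\kappa(B)})$. By (6), if $A$ is in Williamson form, then the absolute constant $2$ works for all $B$, whatever the two condition numbers are.

Smaller constants hold for particular norms. For $1\le p\le\infty$, $\frac1p+\frac1q=1$ and $\gamma\ge1$, put
$$c_p(\gamma)=\Big(\frac{\gamma^q+\gamma^{-q}}2\Big)^{1/q},\qquad\text{with } c_1(\gamma)=\gamma .$$

**Theorem 3.** If $s(A)\le\alpha$ and $s(B)\le\beta$, then
$$\|\tilde D(A)-\tilde D(B)\|_2\le\frac{\sqrt{2(1+\alpha^2\beta^2)}}{\alpha+\beta}\,\|A-B\|_2, \tag{7}$$
$$\|\tilde D(A)-\tilde D(B)\|_p\le c_p\big(\sqrt{\alpha\beta}\big)\,\|A-B\|_p\qquad(1\le p\le\infty). \tag{8}$$

To state optimality, fix $n$ and a norm. Let $C(\alpha,\beta)$ be the smallest constant such that
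$$|||\tilde D(A)-\tilde D(B)|||\le C(\alpha,\beta)\,|||A-B|||$$
whenever $\kappa(A)\le\alpha^2$ and $\kappa(B)\le\beta^2$.

**Theorem 4.** For every $n\ge1$ and all $\alpha,\beta\ge1$:

1. For the trace norm, $C(\alpha,\beta)=\dfrac{2\alpha\beta}{\alpha+\beta}$.
2. For the Frobenius norm, $C(\alpha,\beta)=\dfrac{\sqrt{2(1+\alpha^2\beta^2)}}{\alpha+\beta}$.
3. For the Schatten $p$-norm, $C(\alpha,\alpha)=c_p(\alpha)$. For the operator norm this is $\frac12(\alpha+\alpha^{-1})$.
4. For every unitarily invariant norm, $\dfrac{1+\alpha\beta}{\alpha+\beta}\le C(\alpha,\beta)\le\dfrac{2\alpha\beta}{\alpha+\beta}$.

The factor $2$ in (6) is also optimal for the trace norm.

Thus (5) is the optimal form of (1), and it is within a factor $2$ of optimal for each individual norm. I do not determine the exact constant for individual norms beyond cases 1–3.

The last theorem improves (2). Put
$$\Lambda(A)=\tfrac12\|A^{-1}\|\big(\kappa(A)^{1/2}+\kappa(A)^{-1/2}\big).$$

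**Theorem 5.** For all $A,B$ and every unitarily invariant norm,
$$|||G_A-G_B|||\le\sqrt{\Lambda(A)\Lambda(B)}\;|||A-B|||. \tag{9}$$
For $0<m<M$, the Lipschitz constant of $A\mapsto G_A$ on $\{mI\le A\le MI\}$ is exactly $\dfrac{M+m}{2m\sqrt{mM}}$, both in the operator norm and in the trace norm. If $\|A^{-1}\|\|A-B\|\le\frac12$, then
$$\|G_A-G_B\|\le2\sqrt{\kappa(A)}\;\|A^{-1}\|\,\|A-B\|. \tag{10}$$

## 3. Preliminaries

We use four standard results.

**(L) Lidskii's theorem** [2, Chapters III–IV]. For Hermitian $H,K$, we have $\lambda(H)-\lambda(K)\prec\lambda(H-K)$. Also, $x\prec y$ implies $|||\operatorname{diag}x|||\le|||\operatorname{diag}y|||$.

**(F) Fan dominance** [2, Section IV.2]. An inequality $|||Z|||\le|||Z'|||$ holds for all unitarily invariant norms if it holds for the Ky Fan norms. These satisfy
$$\|Z\|_{(k)}=\min\{\|Z_1\|_1+k\|Z_2\|:Z=Z_1+Z_2\}.$$
Hence a linear map on matrices with norm at most $c$ for both $\|\cdot\|_1$ and $\|\cdot\|$ has norm at most $c$ for every unitarily invariant norm.

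**(AG) The arithmetic–geometric mean inequality** [3]. For positive definite $P,Q$ and any $Z$,
$$2\,|||P^{1/2}ZQ^{1/2}|||\le|||PZ+ZQ|||.$$

**(I) Stein interpolation for Schatten classes** (see [13, Chapter 2]). Let $\Phi_z$ be an entire family of linear maps on complex matrices, bounded on $0\le\operatorname{Re}z\le1$. Suppose its norm is at most $1$ for $\|\cdot\|_1$ when $\operatorname{Re}z=0$, and at most $c$ for $\|\cdot\|$ when $\operatorname{Re}z=1$. Then for $0\le\theta\le1$, the map $\Phi_\theta$ has norm at most $c^\theta$ for $\|\cdot\|_p$, where $1/p=1-\theta$.

We also use some elementary facts about the symplectic group. It is closed under transposition, and $T^{-1}=JT^TJ^T$ gives $\|T^{-1}\|=\|T\|$. A positive definite $P$ is symplectic exactly when $JPJ^T=P^{-1}$. Hence real powers of such a $P$ are symplectic, and so are the polar factors of any symplectic matrix. An orthogonal symplectic matrix commutes with $J$.

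From now on write
$$A=X\tilde D(A)X^T,\qquad B=Y\tilde D(B)Y^T$$
with $X,Y$ symplectic. Thus $X=S^{-T}$, $G_A=XX^T$ and $G_B=YY^T$.

The next lemma uses the known description of $G_A$ as the geometric mean of $A$ and $JA^{-1}J^T$; see, for example, [9].

**Lemma 6.** The matrix $G_A$ depends only on $A$, and
$$G_A^{-1}=JG_AJ^T,\qquad s(A)^{-1}I\le G_A\le s(A)I,\qquad s(A)\le\sqrt{\kappa(A)}.$$
If $A$ commutes with $J$, then $G_A=I$.

*Proof.* The first two displayed claims hold because $G_A$ is positive definite and symplectic.

Since $JX=X^{-T}J$ and $\tilde D(A)$ commutes with $J$, the matrix $A':=JAJ^T$ equals $X^{-T}\tilde D(A)X^{-1}$. Therefore
$$G_AA'G_A=A.$$
This equation has only one positive definite solution, because it forces $A'^{1/2}G_AA'^{1/2}=(A'^{1/2}AA'^{1/2})^{1/2}$. If $A'=A$, the solution is $I$. Finally, $A'$ has the same eigenvalues as $A$, so
$$\lambda_{\min}(A)\,G_A^2\le G_AA'G_A=A\le\lambda_{\max}(A)I.\qquad\blacksquare$$

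## 4. Proofs of Theorems 1 and 2

The idea is to combine half of the complex normal modes of $A$ with the opposite half of the modes of $B$. After multiplication by $G^{-1/2}$, these $2n$ vectors form an orthonormal basis.

**Proof of Theorem 1.** A bar denotes entrywise complex conjugation. Let
$$V=\frac1{\sqrt2}\begin{pmatrix}I_n\\-iI_n\end{pmatrix}.$$
Then $VV^*=\frac12(I+iJ)$ and $\bar V\bar V^*=\frac12(I-iJ)$. For every real diagonal $D$,
$$VDV^*+\bar VD\bar V^*=D\oplus D. \tag{11}$$
Define the square matrix
$$U=G^{-1/2}\,\big[\,XV\ \ \ Y\bar V\,\big]\in\mathbb C^{2n\times2n}.$$
Since $XJX^T=YJY^T=J$,
$$UU^*=G^{-1/2}\Big(\tfrac12(G_A+iJ)+\tfrac12(G_B-iJ)\Big)G^{-1/2}=I.$$
So $U$ is unitary. Consider the Hermitian matrix
$$H=U\begin{pmatrix}D_A&0\\0&-D_B\end{pmatrix}U^*
=G^{-1/2}\big(XVD_AV^*X^T-Y\bar VD_B\bar V^*Y^T\big)G^{-1/2}.$$
The matrices $G,X,Y$ are real, so (11) gives
$$H+\bar H=G^{-1/2}(A-B)G^{-1/2}.$$
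Write $a_j=d_j(A)$ and $b_j=d_j(B)$. These numbers are positive, and $\bar H$ has the same eigenvalues as $H$. Hence
$$\lambda(H)=(a_1,\dots,a_n,-b_n,\dots,-b_1),$$
$$\lambda(-\bar H)=(b_1,\dots,b_n,-a_n,\dots,-a_1).$$
The difference of these two vectors lists each $a_j-b_j$ twice, so it is a permutation of $\tilde d(A)-\tilde d(B)$. Applying (L) to $H$ and $-\bar H$ proves (3). $\blacksquare$

**Proof of Theorem 2.** By Theorem 1 and (L),
$$|||\tilde D(A)-\tilde D(B)|||\le|||G^{-1/2}(A-B)G^{-1/2}|||\le\|G^{-1}\|\;|||A-B|||. \tag{12}$$
Lemma 6 gives $G\ge\frac12(\alpha^{-1}+\beta^{-1})I$, which proves (4). It also allows the choice $\alpha=\sqrt{\kappa(A)}$, $\beta=\sqrt{\kappa(B)}$, which gives (5).

For (6), put $Q=G^{-1/2}S^{-T}$. Then
$$G^{-1/2}(A-B)G^{-1/2}=Q\,S^T(A-B)S\,Q^T,\qquad QQ^T=G^{-1/2}G_AG^{-1/2}\le2I.$$
Now use the first inequality of (12), and then $\|S\|^2\le\sqrt{\kappa(A)}$. $\blacksquare$

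## 5. Proof of Theorem 3

Put $E=A-B$ and $\gamma=\sqrt{\alpha\beta}$.

### 5.1 Reduction

As in the commutator method of [5], we start from a polar decomposition of the transition matrix. Write $X^{-1}Y=W^2O$, where $W$ is positive definite, $O$ is orthogonal, and both are symplectic. Put $R=XW$. Then $X=RW^{-1}$ and $YO^T=RW$, so $RR^T=X(YO^T)^T$. Consequently
$$\|R^{-1}\|^2=\|R\|^2\le\|X\|\|Y\|\le\gamma. \tag{13}$$

Let $D_1=\tilde D(A)$, $D_2=O\tilde D(B)O^T$ and $\Delta=D_1-D_2$. All three commute with $J$. By (L),
$$|||\tilde D(A)-\tilde D(B)|||\le|||\Delta|||,$$
so it suffices to bound $\Delta$.

Let $\Pi(Z)=\frac12(Z+JZJ^T)$. We have
$$R^{-1}ER^{-T}=W^{-1}D_1W^{-1}-WD_2W.$$
Since $JWJ^T=W^{-1}$, it follows that
$$\Pi(R^{-1}ER^{-T})=\tfrac12\big(W\Delta W+W^{-1}\Delta W^{-1}\big). \tag{14}$$

### 5.2 Proof of (8)

Apply (AG) with $P=W^2$, $Q=W^{-2}$ and $Z=W^{-1}\Delta W$. By (14),
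$$\|\Delta\|_p\le\|\Pi(R^{-1}ER^{-T})\|_p .$$
The map $\Pi$ is a contraction for every unitarily invariant norm, so (13) settles the case $p=1$.

Let $p>1$. Write $R^{-1}=P^{1/2}O'$ with $O'$ orthogonal and $P$ positive definite and symplectic. By (13), the spectrum of $P$ lies in $[\gamma^{-1},\gamma]$. Define
$$\Phi_z(Z)=\Pi\big(P^{qz/2}ZP^{qz/2}\big).$$
If $\operatorname{Re}z=0$, then $P^{qz/2}$ is unitary, so $\Phi_z$ is a trace norm contraction. If $z=1+it$, then $\Phi_z(Z)=\Phi_1(P^{iqt/2}ZP^{iqt/2})$. The map $\Phi_1$ is completely positive, so its norm for $\|\cdot\|$ is
$$\|\Phi_1(I)\|=\tfrac12\|P^q+P^{-q}\|\le\tfrac12(\gamma^q+\gamma^{-q}).$$
By (I), the map $\Phi_{1/q}$ has norm at most $c_p(\gamma)$ for $\|\cdot\|_p$. Since $\Pi(R^{-1}ER^{-T})=\Phi_{1/q}(O'EO'^T)$, this proves (8).

### 5.3 Proof of (7)

Work in the Hilbert space of real $2n\times2n$ matrices with $\langle Z,Z'\rangle=\operatorname{tr}Z^TZ'$. For a real matrix $T$, let $\widehat T$ be the operator $Z\mapsto TZT^T$. Its adjoint is $\widehat{T^T}$.

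The operator $\widehat J$ is a self-adjoint involution, and $\Pi$ is the orthogonal projection onto its $+1$ eigenspace. If $T$ is symplectic, then $\widehat T$ preserves the quadratic form $[Z]:=\langle Z,\widehat JZ\rangle$.

**Lemma 7.** Suppose $[Z]=1$ and $\|Z\|_2^2=\cosh2\theta$ with $\theta\ge0$. If $T$ is symplectic and $\|T\|^2\le e^r$, then
$$\|\widehat TZ\|_2^2\le\cosh(2r+2\theta).$$

*Proof.* Put $P=T^TT$. The operator $\widehat P$ is positive definite with spectrum in $[e^{-2r},e^{2r}]$, and $\widehat J\widehat P\widehat J=\widehat P^{-1}$. So $\widehat P=e^{\mathcal K}$, where $\mathcal K$ is self-adjoint, has norm at most $2r$, and anticommutes with $\widehat J$.

Split $Z=Z_++Z_-$ along the $\pm1$ eigenspaces of $\widehat J$. The hypotheses give $\|Z_+\|_2=\cosh\theta$ and $\|Z_-\|_2=\sinh\theta$. The operator $\sinh\mathcal K$ maps each of the two eigenspaces into the other. Hence
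$$\begin{aligned}\|\widehat TZ\|_2^2&=\langle Z,(\cosh\mathcal K)Z\rangle+2\langle Z_+,(\sinh\mathcal K)Z_-\rangle\\&\le\cosh2r\cosh2\theta+\sinh2r\sinh2\theta.\qquad\blacksquare\end{aligned}$$

By symmetry we may assume $\alpha=e^r\le\beta=e^{r'}$. We may also assume $\Delta\ne0$.

The operator $\mathcal C=\frac12(\widehat W+\widehat W^{-1})$ is self-adjoint, satisfies $\mathcal C\ge1$, and commutes with $\widehat J$. Define $Z$, $F$ and $\theta\ge0$ by
$$Z=\frac{\mathcal C^{-1}\Delta}{\|\mathcal C^{-1}\Delta\|_2},\qquad F=R^{-T}ZR^{-1},\qquad\cosh\theta=\|\mathcal CZ\|_2 .$$
Then $\widehat JZ=Z$ and $[Z]=\|Z\|_2^2=1$. Since $\mathcal CZ$ is a positive multiple of $\Delta$, equation (14) gives
$$\cosh\theta\,\|\Delta\|_2=\langle Z,\mathcal C\Delta\rangle=\langle Z,R^{-1}ER^{-T}\rangle=\langle F,E\rangle\le\|F\|_2\|E\|_2. \tag{15}$$

We bound $\|F\|_2$ in two ways. First, apply Lemma 7 to $Z$ and $T=R^{-T}$, using (13). This gives
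$$\|F\|_2^2\le\cosh(r+r'). \tag{16}$$
Second, put $Z'=\widehat W^{-1}Z$, so that $F=X^{-T}Z'X^{-1}$ and $[Z']=1$. Since $\widehat JZ'=\widehat WZ$, the matrices $Z'$ and $\widehat WZ$ have equal norms. Their inner product is $1$. Therefore
$$4\cosh^2\theta=\|\widehat WZ+Z'\|_2^2=2\|Z'\|_2^2+2,$$
that is, $\|Z'\|_2^2=\cosh2\theta$. Lemma 7 applied to $Z'$ and $T=X^{-T}$ gives
$$\|F\|_2^2\le\cosh(2r+2\theta). \tag{17}$$

Let $\theta_0=(r'-r)/2$. The function $\cosh(2r+2\theta)/\cosh^2\theta$ is nondecreasing for $\theta\ge0$, because its logarithmic derivative is $2\tanh(2r+2\theta)-2\tanh\theta\ge0$. Use (17) if $\theta\le\theta_0$ and (16) if $\theta\ge\theta_0$. In both cases
$$\frac{\|F\|_2^2}{\cosh^2\theta}\le\frac{\cosh(r+r')}{\cosh^2\theta_0}=\frac{2(1+\alpha^2\beta^2)}{(\alpha+\beta)^2}.$$
Together with (15), this proves (7). $\blacksquare$

## 6. Proof of Theorem 4

The upper bounds follow from Theorems 2 and 3 and Lemma 6.

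For the lower bounds, first let $1\le\alpha<\beta$. For $0\le t<1$, put
$$A=\Big(\beta-\frac t\beta\Big)\big(\alpha I_n\oplus\alpha^{-1}I_n\big),\qquad
B=\Big(\alpha-\frac t\alpha\Big)\big(\beta I_n\oplus\beta^{-1}I_n\big).$$
These matrices are positive definite, with $\kappa(A)=\alpha^2$ and $\kappa(B)=\beta^2$. Their Williamson forms are $(\beta-t/\beta)I$ and $(\alpha-t/\alpha)I$. With $h=\beta/\alpha-\alpha/\beta>0$, we get
$$A-B=h\,(tI_n\oplus I_n),\qquad\tilde D(A)-\tilde D(B)=h\,\frac{t+\alpha\beta}{\alpha+\beta}\,I_{2n}.$$
Hence, by continuity at $t=1$,
$$C(\alpha,\beta)\ge\frac{t+\alpha\beta}{\alpha+\beta}\cdot\frac{|||I_{2n}|||}{|||tI_n\oplus I_n|||}\qquad(0\le t\le1). \tag{18}$$
By symmetry, (18) also holds for $\alpha>\beta$. For $\alpha=\beta>1$ it follows from $C(\beta,\beta)\ge C(\alpha',\beta)$ by letting $\alpha'\uparrow\beta$.

Taking $t=1$ gives the lower bound in part 4. For the Schatten $p$-norm, take $t=(\alpha\beta)^{1-q}$, with $t=0$ if $p=1$. This is the equality case of Hölder's inequality, and (18) becomes
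$$C(\alpha,\beta)\ge\frac{2^{1/p}\big(1+(\alpha\beta)^q\big)^{1/q}}{\alpha+\beta}=\frac{2\sqrt{\alpha\beta}}{\alpha+\beta}\;c_p\big(\sqrt{\alpha\beta}\big).$$
The cases $p=1$, $p=2$ and $\alpha=\beta$ give parts 1, 2 and 3 respectively. If $\alpha=\beta=1$, all the stated constants equal $1$, and the pair $A=2I$, $B=I$ attains this value.

Finally, take $\alpha=1$ and $t=0$ in the example, so that $S=I$. The trace norm ratio is $2\beta/(1+\beta)$, which tends to $2$ as $\beta\to\infty$. So the factor $2$ in (6) is optimal. $\blacksquare$

## 7. Proof of Theorem 5

For real $t$, let $R_A(t)=(A+tJ)^{-1}$. The inverse exists because $v^T(A+tJ)v>0$ for real $v\ne0$. Note that $R_A(t)^T=R_A(-t)$. The sharp constant comes from the following estimate.

**Lemma 8.** We have
$$\frac1\pi\int_{\mathbb R}R_A(t)^TR_A(t)\,dt=\frac1\pi\int_{\mathbb R}R_A(t)R_A(t)^T\,dt\le\Lambda(A)\,I.$$

*Proof.* The substitution $t\mapsto-t$ shows that the two integrals are equal. Let $m$ and $M$ be the smallest and largest eigenvalues of $A$. Fix $t$ and put
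$$\mu=m^2+t^2,\quad\omega=mM+t^2,\quad\nu=M^2+t^2,\quad g=\omega^2/\nu,\quad\delta=M-m.$$
Then $\mu\nu-\omega^2=t^2\delta^2$. It follows that $g\le\mu\le\omega\le\nu$ and
$$\nu(\mu-g)=t^2\delta^2,\qquad\mu(\nu-g)\ge t^2\delta^2. \tag{19}$$

Let $T=A^2+t^2I$ and $L=JA-AJ$. Both are symmetric. We claim that for all real vectors $u,v$,
$$2t\,u^TLv\le u^TTu+v^T(T-gI)v. \tag{20}$$
If $\delta=0$, then $L=0$ and $T=gI$, so (20) holds. Otherwise put
$$N_1=(MI-A)/\delta,\qquad N_2=(A-mI)/\delta.$$
These are commuting positive semidefinite matrices with $N_1+N_2=I$ and $A=mN_1+MN_2$. Hence
$$L=\delta(N_1JN_2-N_2JN_1),$$
$$T-cI=(\mu-c)N_1^2+(\nu-c)N_2^2+2(\omega-c)N_1N_2\qquad(c\in\mathbb R).$$
The last term is positive semidefinite for $c=0$ and for $c=g$. Let $u_i$ and $v_i$ be the Euclidean norms of $N_iu$ and $N_iv$. By (19) and the scalar arithmetic–geometric mean inequality,
$$\begin{aligned}
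2t\,u^TLv&\le2|t|\delta\,(u_1v_2+u_2v_1)\\
&\le\mu u_1^2+(\nu-g)v_2^2+\nu u_2^2+(\mu-g)v_1^2\\
&\le u^TTu+v^T(T-gI)v.
\end{aligned}$$
This proves (20). Taking $u=tT^{-1}Lv$ gives $T-t^2LT^{-1}L\ge gI$.

Since $(A+tJ)(A-tJ)=T+tL$, we have $R_A(t)^TR_A(t)=(T+tL)^{-1}$. The average of this matrix over $t$ and $-t$ is
$$\tfrac12\big((T+tL)^{-1}+(T-tL)^{-1}\big)=(T-t^2LT^{-1}L)^{-1}\le\frac{M^2+t^2}{(mM+t^2)^2}\,I.$$
Finally,
$$\frac1\pi\int_{\mathbb R}\frac{M^2+t^2}{(mM+t^2)^2}\,dt=\frac{M^2}{2(mM)^{3/2}}+\frac1{2(mM)^{1/2}}=\frac{M+m}{2m\sqrt{mM}}=\Lambda(A).\qquad\blacksquare$$

**Proof of (9).** We use a version of the classical integral formula for the matrix sign function. Since $A+tJ=X(\tilde D(A)+tJ)X^T$,
$$R_A(t)=X^{-T}\big(\tilde D(A)-tJ\big)\big(\tilde D(A)^2+t^2I\big)^{-1}X^{-1}.$$
Therefore
$$\lim_{\tau\to\infty}\frac1\pi\int_{-\tau}^{\tau}R_A(t)\,dt=X^{-T}X^{-1}=G_A^{-1}.$$
The resolvent identity now gives
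$$G_B^{-1}-G_A^{-1}=\Psi(A-B),\qquad\Psi(Z):=\frac1\pi\int_{\mathbb R}R_A(t)\,Z\,R_B(t)\,dt.$$
For unit vectors $u,v$, the Cauchy–Schwarz inequality and Lemma 8 give
$$|u^*\Psi(Z)v|\le\frac{\|Z\|}\pi\int_{\mathbb R}\|R_A(t)^Tu\|\,\|R_B(t)v\|\,dt\le\sqrt{\Lambda(A)\Lambda(B)}\,\|Z\|.$$
The map $\Psi$ is self-adjoint for the trace inner product, again by the substitution $t\mapsto-t$. By duality, the same bound holds in the trace norm. By (F), it holds in every unitarily invariant norm. Since $G_B^{-1}-G_A^{-1}=J(G_B-G_A)J^T$, this proves (9).

**The exact Lipschitz constant.** The quantity $\Lambda(A)$ increases with $\|A^{-1}\|$ and with $\kappa(A)$. So on $\{mI\le A\le MI\}$ it is at most $\Lambda_0:=\frac{M+m}{2m\sqrt{mM}}$, and (9) gives the upper bound.

For the lower bound, note that
$$G_{xI_n\oplus yI_n}=\sqrt{x/y}\,I_n\oplus\sqrt{y/x}\,I_n.$$
Take $A=MI_n\oplus mI_n$ and let $\varepsilon\downarrow0$.

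- For $B=(M-\varepsilon)I_n\oplus(m+\varepsilon)I_n$,
$$\frac{\|G_A-G_B\|}{\|A-B\|}\to\frac12\sqrt{\frac Mm}\Big(\frac1M+\frac1m\Big)=\Lambda_0.$$
- For $B=MI_n\oplus(m+\varepsilon)I_n$,
$$\frac{\|G_A-G_B\|_1}{\|A-B\|_1}\to\frac1{2m}\Big(\sqrt{\frac Mm}+\sqrt{\frac mM}\Big)=\Lambda_0.$$

**Proof of (10).** The hypothesis gives $\|B^{-1}\|\le2\|A^{-1}\|$ and $\|B\|\le\frac32\|A\|$, so $\kappa(B)\le3\kappa(A)$. We have $\Lambda(A)\le\|A^{-1}\|\sqrt{\kappa(A)}$, and likewise for $B$. So the constant in (9) is at most $(2\sqrt3)^{1/2}\|A^{-1}\|\sqrt{\kappa(A)}$, and $(2\sqrt3)^{1/2}<2$. $\blacksquare$

## References

[1] G. Babu, H. K. Mishra, *Block perturbation of symplectic matrices in Williamson's theorem*, arXiv:2307.01078.

[2] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[3] R. Bhatia, C. Davis, *More matrix forms of the arithmetic-geometric mean inequality*, SIAM J. Matrix Anal. Appl. 14 (1993), 132–136.

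[4] R. Bhatia, T. Jain, *On symplectic eigenvalues of positive definite matrices*, J. Math. Phys. 56 (2015), 112201; arXiv:1803.04647.

[5] R. Bhatia, F. Kittaneh, R.-C. Li, *Some inequalities for commutators and an application to spectral variation. II*, Linear Multilinear Algebra 43 (1997), 207–219.

[6] S. Chen, F. A. Mele, M. Fanizza, A. Li, Z. Mann, H.-Y. Huang, Y. Chen, J. Preskill, *What resources are needed for optimal learning of bosonic Gaussian states?*, arXiv:2603.18136.

[7] M. Idel, S. Soto Gaona, M. M. Wolf, *Perturbation bounds for Williamson's symplectic normal form*, Linear Algebra Appl. 525 (2017), 45–58; arXiv:1609.01338.

[8] T. Jain, H. K. Mishra, *Derivatives of symplectic eigenvalues and a Lidskii type theorem*, arXiv:2004.11024.

[9] L. Lami, C. Hirche, G. Adesso, A. Winter, *From log-determinant inequalities to Gaussian entanglement via recoverability theory*, IEEE Trans. Inf. Theory 63 (2017), 7553–7568.

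[10] F. A. Mele, S. F. E. Oliviero, V. Upreti, U. Chabaud, *The symplectic rank of non-Gaussian quantum states*, arXiv:2504.19319.

[11] H. K. Mishra, *On generalization of Williamson's theorem to real symmetric matrices*, arXiv:2408.04894.

[12] H. K. Mishra, *Lidskii theorem for directional derivatives of symplectic eigenvalues*, arXiv:2609.21620.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[14] J. Williamson, *On the algebraic problem concerning the normal forms of linear dynamical systems*, Amer. J. Math. 58 (1936), 141–163.
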